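\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newenvironment{dwd}{\par\noindent{\bf Proof.}}{\par\rightline{$\blacksquare$}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newtheorem{lema}{Lemma}

\def\va{\varepsilon}
\def\E{\mathbf{E}}
\def\Cov{\mathbf{Cov}}
\def\P{\mathbf{P}}
\def\R{{\mathbb R}}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\la{\langle}
\def\ra{\rangle}
\def\Id{\mathrm{Id}}
\def\tr{\mathrm{tr}\,}
\def\rank{\mathrm{rank}\,}
\def\ccD{{\cal D}}
\def\ccZ{{\cal Z}}

\begin{document}

\title{\bf The infimum convolution inequality for subgaussian log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Two-sided bounds for suprema of canonical processes use, besides the Sudakov minoration, a concentration inequality governed by the moments of linear forms. Lata{\l}a and Wojtaszczyk conjectured that every log-concave measure satisfies the strongest inequality of this kind, the infimum convolution inequality whose cost is the Cram\'er transform. We prove the conjecture for all subgaussian log-concave measures, with a constant proportional to the subgaussian constant. No symmetry or product structure is assumed. The main step is to show that, for an isotropic log-concave measure, the Euclidean logarithmic Sobolev inequality implies optimal concentration in every norm.
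\end{abstract}

\section{Introduction}

Let $X$ be a centered random vector in $\R^d$ with a density, and let $\mu$ be its law. For $T\subset\R^d$ the variables $X_t=\la t,X\ra$, $t\in T$, form the canonical process. To bound $\E\sup_{t\in T}X_t$ from below by the partition scheme of \cite{Tal2} one needs two properties of $X$. The first is the Sudakov minoration. The second is the concentration inequality
\begin{align}\label{conc}
\Big\|\sup_{t\in T}X_t-\E\sup_{t\in T}X_t\Big\|_p\ls K\sup_{t\in T}\|X_t\|_p,\qquad p\gs 2.
\end{align}
Bednorz \cite{Bed} proved the minoration for products of radial-type log-concave measures and took the concentration from the infimum convolution inequality. The latter inequality is the subject of this paper.
\smallskip

\noindent Let $X'$ be an independent copy of $X$ and put
\[
\Lambda(t)=\log\E e^{\la t,X-X'\ra},\qquad \Lambda^*(v)=\sup_{t\in\R^d}\big(\la t,v\ra-\Lambda(t)\big).
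\]
We say that $X$ satisfies the infimum convolution inequality $IC(\beta)$ if
\[
\E e^{g(X)}\,\E e^{-f(X)}\ls 1
\]
for all bounded Borel functions $f,g$ such that $g(x)\ls f(y)+\Lambda^*((x-y)/\beta)$ for all $x,y$. Lata{\l}a and Wojtaszczyk \cite{LW} showed that, up to scaling, no larger convex cost is possible. They conjectured that $IC(\beta)$ holds with an absolute $\beta$ for log-concave vectors. For symmetric $X$ they use the Laplace transform of $X$ itself, which changes $\beta$ by a factor of at most $2$.

The following observation explains the cost. Throughout, $H(\nu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ is the entropy of $\nu$ relative to $\mu$, and $H(Y)$ is this quantity for the law of $Y$.
\begin{rema}\label{rem1}
If $Y$ is integrable, then $\Lambda^*(\E Y)\ls H(Y)$.
\end{rema}
\begin{dwd}
The variational formula for entropy and Jensen's inequality give $\la t,\E Y\ra\ls H(Y)+\log\E e^{X_t}\ls H(Y)+\Lambda(t)$.
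\end{dwd}
Thus entropy pays for the displacement of the barycenter. The conjecture says that it also pays for the displacement of the individual points in a suitable coupling.
\smallskip

\noindent The first inequality of this type beyond the Gaussian case was Talagrand's two-level concentration for the exponential product measure \cite{Tal1}, which Maurey \cite{Mau} put in the infimum convolution form. In \cite{LW} the conjecture was proved for symmetric log-concave products and for uniform measures on $\ell_r$ balls. It is also known for rotationally invariant measures, see \cite{Lat}. For general log-concave vectors Lata{\l}a and Nayar \cite{LN} obtained the corresponding concentration with a constant that is a power of the dimension.

Several neighbouring questions were answered in 2026. The Sudakov minoration was proved for unconditional log-concave vectors \cite{BMM}. The Kannan--Lov\'asz--Simonovits conjecture was settled \cite{BKL,BK}. A proof of Bizeul's conjecture \cite{Biz} on the logarithmic Sobolev inequality for subgaussian log-concave measures appeared in \cite{OAI}. Zhang \cite{ZhH} proved the comparison of weak and strong moments of norms. None of these gives \eqref{conc}: the two functional inequalities are Euclidean, and the moment comparison does not control fluctuations around the mean.
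\smallskip

\noindent Our aim is to prove the conjecture for a class that is defined only through one-dimensional marginals. Three properties of $X$ will appear.
\smallskip

\noindent 1) Log-concavity. The density of $X$ is $e^{-V}$, where $V$ is convex. The problem is linearly invariant, so we may take $X$ isotropic, that is $\Cov X=\Id$.
\smallskip

\noindent 2) Subgaussian marginals. We say that $X$ is $\alpha$-subgaussian if
\begin{align}\label{subg}
\|X_t\|_p\ls\alpha\sqrt p\,\|X_t\|_2\quad\mbox{for all }t\in\R^d,\ p\gs2.
\end{align}
For uniform measures this is the class of $\psi_2$ convex bodies.
\smallskip

\noindent 3) Euclidean functional inequalities. These are the logarithmic Sobolev and Poincar\'e inequalities
\begin{align}\label{lsi}
H(\nu)\ls\frac{\kappa^2}{2}\int\Big|\nabla\log\frac{d\nu}{d\mu}\Big|^2d\nu,\qquad \mathrm{Var}\,f(X)\ls\psi^2\,\E|\nabla f(X)|^2.
\end{align}
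For isotropic $X$ we have $\kappa,\psi\gs1$. The first inequality implies the second with $\psi=\kappa$.

\section{Results}

Let $\ccZ_p$ be the $L_p$ centroid body of $X$, whose support function is $t\mapsto\|X_t\|_p$. The letter $K$ denotes absolute constants, and $a\lesssim b$ means $a\ls Kb$.
\begin{theo}\label{main}
Let $X$ be centered, log-concave and $\alpha$-subgaussian, and put $\beta=K\alpha$. Then every probability measure $\nu$ on $\R^d$ has a coupling $(Y,X)$ with $\mu$ such that
\begin{align}\label{transport}
\E\Lambda^*\Big(\frac{Y-X}{\beta}\Big)\ls H(\nu).
\end{align}
Moreover, $X$ satisfies $IC(2\beta)$.
\end{theo}
\begin{coro}\label{cor}
Under the same assumptions the following holds for every $p\gs2$.
\begin{enumerate}
\item If $\mu(A)\gs1/2$, then $1-\mu(A+K\alpha\ccZ_p)\ls e^{-p}(1-\mu(A))$.
\item If $T\subset\R^d$ is bounded and $|f(x)-f(y)|\ls\sup_{t\in T}|\la t,x-y\ra|$ for all $x,y$, then
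\[
\|f(X)-\E f(X)\|_p\ls K\alpha\sup_{t\in T}\|X_t\|_p.
\]
In particular \eqref{conc} holds with the constant $K\alpha$.
\end{enumerate}
\end{coro}
So, in any norm, no Lipschitz function deviates much more than the worst linear one. We do not prove the full conjecture, which asks for these statements without the factor $\alpha$.

The work of the paper lies in the next theorem.
\begin{theo}\label{transfer}
Let $X$ be isotropic and log-concave, and suppose that \eqref{lsi} holds. Then the conclusions of Theorem \ref{main} and Corollary \ref{cor} hold with $\kappa\psi$ in place of $\alpha$.
\end{theo}
The classical consequence of \eqref{lsi} is concentration with respect to the Euclidean ball of radius $\kappa\sqrt p$. The body $\ccZ_p$ can be much smaller. Already for the cube its width in a coordinate direction is bounded.

Theorem \ref{main} follows from Theorem \ref{transfer} and two recent results.
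\begin{itemize}
\item If $X$ is centered and log-concave and $\E\exp(X_t^2/a^2)\ls2$ whenever $|t|=1$, then the first inequality in \eqref{lsi} holds with $\kappa\lesssim a$ \cite[Theorem 1.1]{OAI}. For isotropic $X$, condition \eqref{subg} gives $a\lesssim\alpha$.
\item If $X$ is isotropic and log-concave, then the second inequality in \eqref{lsi} holds with $\psi\lesssim1$ \cite[Theorem 1.1]{BKL}, see also \cite{BK}.
\end{itemize}
These preprints are used nowhere else, and the second serves only to replace $\alpha^2$ by $\alpha$. Without them Theorem \ref{transfer} still gives, for example, $IC(K\kappa^2)$ for every isotropic $X$ with $\nabla^2V\gs\kappa^{-2}\Id$, by the Bakry--\'Emery criterion.

The proof of Theorem \ref{transfer} runs as follows.
\begin{enumerate}
\item Simplifications. It suffices to move each $\nu$ with $H(\nu)\ls p$ to $\mu$ by a displacement of mean size $K\kappa\psi$ in the norm with unit ball $\{\Lambda^*\ls p\}$.
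\item Information. We build a noise $\xi$ with bounded Fisher information whose tails are no heavier than those of $\psi X$. A displacement $U$ is short as soon as $U+\xi$ carries little information about $U$.
\item Lipschitz part. We move $\nu$ by a Lipschitz map whose derivative is close to the identity in the Hilbert--Schmidt norm. The image differs from $\mu$ only by a spreading along subspaces of small dimension.
\item Flat part. A short displacement in these subspaces removes most of the remaining entropy.
\item The entropy bound. To control the information in step 2 we need a logarithmic Sobolev inequality for $\nu$ rather than for $\mu$. An almost extremal measure for a suitable defective inequality inherits one. Steps 2--4 then show that the defect is small.
\item Iteration. We halve the entropy repeatedly. The lengths of the steps need not be summable, but the information they carry is, and this suffices.
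\end{enumerate}

\section{Simplifications}

For $p>0$ let $B_p=\{v:\Lambda^*(v)\ls p\}$. This is a symmetric convex body. We write $N_p$ for the norm with unit ball $B_p$ and $h_p$ for the dual norm. Since $\Lambda^*$ is convex and vanishes at zero,
\begin{align}\label{bodies}
B_p\subset B_q\subset\frac qpB_p\quad\mbox{for }p\ls q,\qquad N_p(v)\ls1+\frac{\Lambda^*(v)}p.
\end{align}
We call $X$ regular if it satisfies the assumptions of Theorem \ref{transfer} and is the sum of a log-concave vector and an independent nonzero multiple of a standard Gaussian vector. Then $V$ is smooth and
\[
0\ls\nabla^2V\ls M\,\Id
\]
for some finite $M$, on which no final estimate will depend. By \eqref{lsi} all exponential moments of $X$ are finite, so $V$ grows faster than any linear function. The Otto--Villani theorem \cite{OV} bounds the quadratic Wasserstein distance:
\begin{align}\label{t2}
W_2(\nu,\mu)^2\ls2\kappa^2H(\nu).
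\end{align}
Everything reduces to the following statement.
\begin{prop}\label{w1}
Let $X$ be regular, $p>0$ and $H(\nu)\ls p$. Then there is a coupling $(Y,X)$ of $\nu$ and $\mu$ with $\E N_p(Y-X)\lesssim\kappa\psi$.
\end{prop}
\begin{lema}
Proposition \ref{w1} implies Theorem \ref{transfer}.
\end{lema}
\begin{dwd}
{\bf Step 1.} Let $X$ be regular and $0<H(\nu)<\infty$. We tensorize, in the spirit of \cite{Goz}. The measure $\mu^{\otimes k}$ is regular with the same $\kappa$ and $\psi$. Apply Proposition \ref{w1} to $\nu^{\otimes k}$ with $p=kH(\nu)$. By Markov's inequality, for a suitable $\beta=K\kappa\psi$ we have, with probability at least $1/2$,
\[
\frac1k\sum_{j=1}^k\Lambda^*\Big(\frac{Y^{(j)}-X^{(j)}}\beta\Big)\ls H(\nu).
\]
The empirical measures of $(Y^{(j)})$ and $(X^{(j)})$ converge in probability to $\nu$ and $\mu$. Hence we can choose, for each $k$, an outcome satisfying the last inequality so that both empirical measures converge. A weak limit point of the empirical measures of the pairs is a coupling of $\nu$ and $\mu$. It satisfies \eqref{transport} by lower semicontinuity.
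\smallskip

\noindent{\bf Step 2.} In general, let $Y$ have law $\nu$ and replace $X$ and $Y$ by $(X+\va G)/\sqrt{1+\va^2}$ and $(Y+\va G)/\sqrt{1+\va^2}$, where $G$ is an independent standard Gaussian vector. The first vector is regular with the same $\kappa,\psi$, and the relative entropy does not increase. For $\va\ls\va_0$ the new cost is at least $(\Lambda+\va_0^2|\cdot|^2)^*$. Take a weak limit point of the couplings from Step 1 as $\va\to0$, and then let $\va_0\to0$. Monotone convergence gives \eqref{transport}.
\smallskip

\noindent{\bf Step 3.} Let $f,g$ be as in the definition of $IC(2\beta)$. Let $Y_1,Y_2$ have laws proportional to $e^g\mu$ and $e^{-f}\mu$, and couple both with $X$ as in \eqref{transport}. Since $\Lambda^*$ is even and convex,
\[
\E g(Y_1)-\E f(Y_2)\ls\E\Lambda^*\Big(\frac{Y_1-Y_2}{2\beta}\Big)\ls H(Y_1)+H(Y_2).
\]
This says that $\log\E e^{g(X)}+\log\E e^{-f(X)}\ls0$.
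\smallskip

\noindent{\bf Step 4.} The statements of Corollary \ref{cor} follow as in \cite{LW}. Let $p\gs2$. The variable $S=\la t,X-X'\ra$ is symmetric and log-concave, so $\|S\|_k\ls\frac kp\|S\|_p$ for $k\gs p$. If $\|S\|_p=p/(2e)$, the exponential series gives $\E e^S\ls e^{p/(2e)}+1\ls e^p$, and thus $h_p(t)\ls2p$. By homogeneity
\begin{align}\label{zp}
h_p(t)\ls8e\|X_t\|_p,\quad\mbox{that is}\quad B_p\subset8e\ccZ_p.
\end{align}
Let $F$ be a Borel set disjoint from $A+2\beta B_{2p}$. Applying $IC(2\beta)$ to $f=2p1_{A^c}$ and $g=2p1_F$ we get
\[
\big(1+(e^{2p}-1)\mu(F)\big)\big(1-(1-e^{-2p})\mu(A^c)\big)\ls1.
\]
Hence $\mu(F)\ls2e^{-2p}\mu(A^c)$, which proves the first statement.

For the second put $\sigma=\sup_{t\in T}\|X_t\|_p$. By \eqref{bodies}, \eqref{zp} and \eqref{transport},
\[
\Big|\int f\,d\nu-\int f\,d\mu\Big|\ls8e\beta\sigma\Big(1+\frac{H(\nu)}p\Big).
\]
Taking for $\nu$ the normalized restrictions of $\mu$ to level sets of $f$, we obtain
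\[
\P\big(|f(X)-\E f(X)|>8e\beta\sigma(1+s/p)\big)\ls2e^{-s},\qquad s\gs0.
\]
Integration of the tail completes the proof.
\end{dwd}
From now on $X$ is regular.

\section{How to use information}

We write $I(U;Z)$ for mutual information. Recall that if $Y$ has law $\nu$ and $\nu_Z$ is its conditional law given $Z$, then
\begin{align}\label{chain}
\E H(\nu_Z)=H(\nu)+I(Y;Z).
\end{align}
Gaussian noise is too coarse for our purpose, because it may have much heavier tails than $X$. The vector $X$ itself may have a huge Fisher information. A geometric series of copies of $X$ has neither fault.
\begin{lema}\label{noise}
There is a centered random vector $\xi$ with a smooth positive density $\rho$ such that $\Cov\,\xi\ls\Id$ and, for all $a,t\in\R^d$,
\[
\E\la a,\nabla\log\rho(\xi)\ra^2\ls32|a|^2,\qquad \E e^{\la t,\xi\ra}\,\E e^{-\la t,\xi\ra}\ls e^{\Lambda(\psi t)}.
\]
\end{lema}
\begin{dwd}
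We use the Stein kernel of \cite{CFP}. For smooth Lipschitz $f$ the Poincar\'e inequality gives $|\E\la a,X\ra f(X)|\ls\psi|a|\,\|\nabla f\|_{L_2(\mu)}$. By the Riesz theorem there is a matrix field $\tau$ such that
\[
\E\la a,X\ra f(X)=\E\la\tau(X)a,\nabla f(X)\ra,\qquad\E|\tau(X)a|^2\ls\psi^2|a|^2.
\]
Linear $f$ show that $\E\tau(X)a=a$. Therefore
\[
\E|a-\psi^{-2}\tau(X)a|^2\ls(1-\psi^{-2})|a|^2\ls\gamma^4|a|^2,\quad\mbox{where}\quad\gamma=\Big(1-\frac1{2\psi^2}\Big)^{1/2}.
\]
Let $X^{(j)}$ be independent copies of $X$ and set
\[
\xi=\psi(1-\gamma)\sum_{j\gs0}\gamma^jX^{(j)}.
\]
This vector has a Gaussian summand, so its density is smooth and positive. Its covariance is $\psi^2\frac{1-\gamma}{1+\gamma}\Id\ls\Id$. The bound on the Laplace transform follows from the convexity of $\Lambda$.

Define $a_0=a$ and $a_{j+1}=a_j-\psi^{-2}\tau(X^{(j)})a_j$. Then $\E|a_j|^2\ls\gamma^{4j}|a|^2$, and so $a=\psi^{-2}\sum_j\tau(X^{(j)})a_j$ in $L_2$. The vector $a_j$ depends only on $X^{(0)},\ldots,X^{(j-1)}$. Applying the definition of $\tau$ in the variable $X^{(j)}$ we get, for $f\in C_c^\infty$,
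\[
\E\la a,\nabla f(\xi)\ra=\E R_af(\xi),\quad\mbox{where}\quad R_a=\frac1{\psi^3(1-\gamma)}\sum_{j\gs0}\gamma^{-j}\la a_j,X^{(j)}\ra.
\]
Thus $\la a,\nabla\log\rho(\xi)\ra=-\E(R_a|\xi)$. The terms of $R_a$ are orthogonal and $1-\gamma\gs1/(4\psi^2)$. Consequently
\[
\E R_a^2\ls\frac{|a|^2}{\psi^6(1-\gamma)^2(1-\gamma^2)}\ls32|a|^2.
\]
\end{dwd}
Below, $\xi$ is always independent of the vector to which it is added. The next proof is the usual argument for posterior contraction in Bayesian statistics, see \cite{ZhT}.
\begin{lema}\label{resample}
Let $s>0$, $Z=U+s\xi$ and $I=I(U;Z)<\infty$. Let $\tilde U$ be a conditionally independent copy of $U$ given $Z$. Then for all $p>0$
\[
\E N_p(U-\tilde U)\ls s\psi\,(1+2I/p).
\]
\end{lema}
\begin{dwd}
Let $\ell(u,z)$ be the density of $u+s\xi$ at $z$. Insert the factors $e^{\pm\la t,z\ra/2}$, use the Cauchy--Schwarz inequality and Lemma \ref{noise}, and optimize over $t$. This yields
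\[
\int\sqrt{\ell(u,z)\ell(\tilde u,z)}\,dz\ls\exp\Big(-\frac12\Lambda^*\Big(\frac{u-\tilde u}{s\psi}\Big)\Big).
\]
Hence the exponential of
\[
\frac12\log\frac{\ell(\tilde u,z)}{\ell(u,z)}+\frac12\Lambda^*\Big(\frac{u-\tilde u}{s\psi}\Big)
\]
has integral at most $1$ with respect to the product of the laws of $\tilde U$ and $(U,Z)$. By the variational formula, the mean of this expression under the joint law is at most $I(\tilde U;(U,Z))=I$. The first term has mean zero, since $(\tilde U,Z)$ and $(U,Z)$ have the same law and $I<\infty$. So $\E\Lambda^*((U-\tilde U)/(s\psi))\ls2I$, and we conclude by \eqref{bodies}.
\end{dwd}
The part of a displacement that carries little information is controlled by Remark \ref{rem1} alone.
\begin{lema}\label{lowinfo}
Let $X$ have law $\mu$ and let $Y,U,W$ be integrable random vectors with $\E(U|W)=\E(Y-X|W)$. Then
\[
\E N_p(U)\ls2+\frac{H(Y)+I(W;Y)+I(W;X)}p+2\E N_p(U-W).
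\]
\end{lema}
\begin{dwd}
Apply Remark \ref{rem1} to the conditional laws of $Y$ and $X$ given $W$. By \eqref{bodies} and \eqref{chain}, the first two terms on the right bound $\E N_p(\E(U|W))$. The last one bounds the mean norm of $U-\E(U|W)=(U-W)-\E(U-W|W)$.
\end{dwd}
Let $\ccD$ be the class of probability measures $\nu=e^g\mu$ with $g$ locally Lipschitz and $\theta=\nabla g\in L_2(\nu)$. We call $\theta$ the score of $\nu$. By \eqref{lsi} and \eqref{t2} such a measure has finite entropy and finite second moment.
\begin{rema}\label{channel}
Let $Y$ have law $\nu\in\ccD$ with score $\theta$. Let $u:\R^d\to\R^d$ be smooth and Lipschitz, and put $Z=u(Y)+s\xi$. Then $\nu_Z\in\ccD$ almost surely, and its score at $Y$ is $\theta(Y)+\zeta$, where
\[
\E(\zeta|Y)=0,\qquad\E|\zeta|^2\ls32s^{-2}\,\E\|\nabla u(Y)\|_{HS}^2.
\]
\end{rema}
\begin{dwd}
The density of $\nu_z$ with respect to $\nu$ is proportional to $\rho((z-u(y))/s)$. Thus $\zeta=-s^{-1}\nabla u(Y)^T\nabla\log\rho(\xi)$, and Lemma \ref{noise} applies.
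\end{dwd}

\section{Lipschitz part}

We would like to take for $u$ in Remark \ref{channel} the displacement of the Brenier map. However, the Jacobian term in transport inequalities \cite{CE} controls the large eigenvalues of its derivative only linearly, and we need their squares. We therefore use a barycentric transport of the kind studied by Gozlan and Juillet \cite{GJ}, which is Lipschitz by construction. We regularize it by entropy, as was done for the Brenier map in \cite{FGP}. First we need an auxiliary estimate.
\begin{lema}\label{share}
Let $S$ have density proportional to $e^{-V-\Phi}$, where $\Phi:\R^d\to\R$ is convex, and let $m=\E S$. For every orthogonal projection $\Pi$,
\[
\E\la\nabla V(S),S-m\ra\ls\rank\Pi+M\,\E|(\Id-\Pi)(S-m)|^2.
\]
\end{lema}
\begin{dwd}
Write $x=(x_1,x_2)$, with $x_1$ in the range and $x_2$ in the kernel of $\Pi$. By Pr\'ekopa's theorem \cite{Pre} the finite function
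\[
\Gamma(a,z)=-\log\int e^{-\Phi(a,x_2)-V(z,x_2)}dx_2
\]
is convex. It is differentiable in $z$, and $b(z):=\nabla_2\Gamma(z,z)=\E(\nabla_1V(S)|S_1=z)$. The density of $S_1$ is proportional to $e^{-V_1}$, where $V_1(z)=\Gamma(z,z)$. Wherever $V_1$ is differentiable, $\nabla V_1(z)-b(z)$ is a subgradient of $\Gamma(\cdot,z)$ at $z$.

Let $S'$ be an independent copy of $S$. Integration by parts and the subgradient inequality give
\begin{align*}
\rank\Pi-\E\la\nabla_1V(S),S_1-m_1\ra&=\E\la\nabla V_1(S_1)-b(S_1),S_1-S_1'\ra\\
&\gs-\E\big(\Gamma(S_1',S_1)-\Gamma(S_1',S_1')\big).
\end{align*}
Here we used that $\Gamma(S_1,S_1)$ and $\Gamma(S_1',S_1')$ have the same mean. By Jensen's inequality for the conditional law of $S_2'$ given $S_1'$, the last expectation is at most
\begin{align*}
\E V(S_1,S_2')-\E V(S)&\ls\E\la\nabla_2V(S),S_2'-S_2\ra+\frac M2\E|S_2'-S_2|^2\\
&=-\E\la\nabla_2V(S),S_2-m_2\ra+M\E|S_2-m_2|^2.
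\end{align*}
Combining the two estimates proves the lemma.
\end{dwd}
\begin{prop}\label{lip}
Let $\nu\in\ccD$ have score $\theta$ and $H(\nu)\ls q$, where $q>0$. Let $L\gs8$ and $\delta>0$. There are a coupling $(Y,X)$ of $\nu$ and $\mu$ and a measurable family of orthogonal projections $\Pi_y$ with the following properties. The conditional laws $\mu_y$ of $X$ given $Y=y$ are log-concave, and their barycenters $m(y)$ form a smooth $L$-Lipschitz map. Moreover, with
\[
u(y)=y-m(y),\qquad D=\delta+\E\la\theta(Y),u(Y)\ra,
\]
we have
\begin{align}
&\E|u(Y)|^2\ls3\kappa^2q,\qquad\E|X-m(Y)|^2\ls3\kappa^2q,\label{lip-a}\\
&\E\|\nabla u(Y)\|_{HS}^2\ls2LD,\label{lip-b}\\
&\E\,\rank\Pi_Y\ls8D/L,\qquad\E|(\Id-\Pi_Y)(X-m(Y))|^2\ls\delta.\label{lip-c}
\end{align}
\end{prop}
\begin{dwd}
{\bf Step 1.} Fix a small $\eta>0$. Among all couplings of $\nu$ and $\mu$ minimize
\[
J=-\E\la Y,X\ra+\frac1{2L}\E|m(Y)|^2+\eta I(Y;X),\quad\mbox{where}\quad m(Y)=\E(X|Y).
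\]
The set of couplings is weakly compact. On it the first term is continuous and the other two are lower semicontinuous. For the second term this is because $\E|m(Y)|^2$ is the supremum of $2\E\la w(Y),X\ra-\E|w(Y)|^2$ over bounded continuous $w$. So a minimizer exists.

Up to a constant that depends only on the marginals, $2J$ equals
\[
\E|Y-m(Y)|^2+(1-1/L)\,\E|X-m(Y)|^2+2\eta I(Y;X),
\]
which is at most $\E|Y-X|^2+2\eta I(Y;X)$. By \eqref{t2} there is a coupling with finite mutual information and $\E|Y-X|^2\ls\frac94\kappa^2q$: take the optimal one and resample $X$ within the cells of a fine finite partition. Comparison with this coupling gives \eqref{lip-a} for small $\eta$.
\smallskip

\noindent{\bf Step 2.} Let $\pi$ be the minimizer and put $\omega(y)=y-m(y)/L$. Compare $\pi$ with $(1-\va)\pi+\va\pi'$, use the convexity of mutual information and let $\va\to0$. We find that, with $\omega$ frozen, $\pi$ minimizes $\frac12\E|\omega(Y)-X|^2+\eta I(Y;X)$.

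This is an entropic transport problem whose cost $c$ is nonnegative and integrable with respect to $\nu\otimes\mu$. The solution of such a problem has density $e^{-c/\eta}$ times a product of positive functions of one variable \cite{RT,Nutz}. Therefore
\[
\frac{d\pi}{d(\nu\otimes\mu)}(y,x)=\exp\frac{\la\omega(y),x\ra-a(y)-\varphi(x)}\eta
\]
for some functions $a,\varphi$. The second marginal is $\mu$, so we may take
\[
\varphi(x)=\eta\log\int e^{(\la\omega(y),x\ra-a(y))/\eta}\,d\nu(y).
\]
This function is convex and finite almost everywhere, hence finite and smooth. Also $\nabla\varphi(X)=\E(\omega(Y)|X)\in L_2$. In particular the measures $\mu_y$ are log-concave.

The function
\[
\Psi(w)=\eta\log\int e^{(\la w,x\ra-\varphi(x))/\eta}\,d\mu(x)
\]
is finite and smooth, and $m=\nabla\Psi(\omega)$. Thus $\omega$ agrees almost everywhere with the inverse of the diffeomorphism $w\mapsto w+\nabla\Psi(w)/L$, and we use this version. Let $C_y=\eta\nabla^2\Psi(\omega(y))$ be the covariance matrix of $\mu_y$. Differentiation shows that $\nabla m$ is symmetric and
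\begin{align}\label{jac}
(\nabla m(y))^{-1}=\eta C_y^{-1}+L^{-1}\Id.
\end{align}
So the eigenvalues $\lambda_i(y)$ of $\nabla m(y)$ lie in $(0,L)$. Let $\Pi_y$ be the spectral projection for the eigenvalues larger than $L/2$. On its kernel $C_y\ls\eta L\,\Id$. This gives the second part of \eqref{lip-c} once $\eta Ld\ls\delta$.
\smallskip

\noindent{\bf Step 3.} We integrate by parts several times. This is justified by cutoffs, since all vector fields involved are square integrable and $\Delta\varphi\gs0$. Integration by parts under $\nu$ and the monotonicity of $\nabla V$ give
\begin{align*}
\E\la\theta(Y),u(Y)\ra&=\E\la\nabla V(Y),Y-X\ra-d+\E\,\tr\nabla m(Y)\\
&\gs\E\la\nabla V(X),Y-X\ra-d+\E\,\tr\nabla m(Y).
\end{align*}
Now write
\[
Y-X=\omega(Y)-(1-1/L)X-(X-m(Y))/L
\]
and treat the three terms separately.

First, $\E\la\nabla V(X),\omega(Y)\ra=\E\la\nabla V(X),\nabla\varphi(X)\ra=\E\Delta\varphi(X)$. The Cram\'er--Rao inequality for $\mu_y$ says that $\int(\Delta\varphi/\eta+\Delta V)\,d\mu_y\gs\tr C_y^{-1}$. By \eqref{jac},
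\[
\E\Delta\varphi(X)\gs\E\,\tr(\nabla m(Y))^{-1}-d/L-\eta Md.
\]
Second, $\E\la\nabla V(X),X\ra=d$. Third, Lemma \ref{share} applied to each $\mu_y$ gives
\[
\E\la\nabla V(X),X-m(Y)\ra\ls\E\,\rank\Pi_Y+\eta LMd.
\]
Put $Q=\sum_i(\lambda_i+\lambda_i^{-1}-2)=\sum_i(\lambda_i-1)^2/\lambda_i$. If $2\eta Md\ls\delta$, the above estimates add up to
\[
D\gs\E Q(Y)-L^{-1}\E\,\rank\Pi_Y.
\]
An eigenvalue larger than $L/2\gs4$ contributes at least $L/4$ to $Q$. Hence $\rank\Pi_y\ls4Q(y)/L$, and so $\E Q(Y)\ls2D$. Since also $\|\nabla u\|_{HS}^2\ls LQ$, we obtain \eqref{lip-b} and the first part of \eqref{lip-c}.
\end{dwd}
In the setting of Proposition \ref{lip} let $p\gs q$, $s>0$ and $I=I(Y;u(Y)+s\xi)<\infty$. Let $W$ be the copy of $u(Y)$ from Lemma \ref{resample}, drawn independently of $X$ given $Y$. Then $I(W;X)\ls I(W;Y)\ls I$ and $\E(u(Y)|W)=\E(Y-X|W)$. Lemmas \ref{resample} and \ref{lowinfo} yield
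\begin{align}\label{short}
\E N_p(u(Y)-W)\ls s\psi\Big(1+\frac{2I}p\Big),\qquad\E N_p(u(Y))\ls(3+2s\psi)\Big(1+\frac{2I}p\Big).
\end{align}

\section{Flat part}

We have no useful bound on $N_p(X-m(Y))$, and the entropy of $m(Y)$ need not be small. However, $\mu_y$ is nearly supported on an affine subspace of dimension $\rank\Pi_y$. It therefore gives a large mass to a small neighbourhood of its barycenter, and it is enough to move to that neighbourhood.
\begin{prop}\label{flat}
In the setting of Proposition \ref{lip} let $p,s>0$, and let $\delta$ be so small that $2\sqrt\delta\,N_p(v)\ls s\psi|v|$ for all $v$. Suppose that $r>0$, $\E\,\rank\Pi_Y\ls r$ and
\[
\iota:=\frac r2\log\Big(32\Big(1+\frac{3\kappa^2q}{rs^2}\Big)\Big)\ls p.
\]
Then $Y$ can be coupled with a vector $Y'$ such that
\[
H(Y')\ls3\iota,\qquad\E N_p(Y'-m(Y))\ls12s\psi,\qquad\E|Y'-m(Y)|^2\ls36\kappa^2q.
\]
\end{prop}
\begin{dwd}
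We first work conditionally on $Y=y$. Write $\Pi=\Pi_y$, $k=\rank\Pi$ and $\sigma^2=\tr C_y$, and put $Z=\Pi X+s\xi$. If $k>0$ then, in terms of the differential entropy $\mathsf h$ on the range of $\Pi$,
\[
I(X;Z)=\mathsf h\big(\Pi X+s\Pi\xi\,\big|\,\xi-\Pi\xi\big)-\mathsf h\big(s\Pi\xi\,\big|\,\xi-\Pi\xi\big).
\]
The first term is at most $\frac k2\log(2\pi e(\sigma^2/k+s^2))$, since Gaussian vectors maximize entropy for a given variance. Stam's inequality \cite{Stam} says that a density on $\R^k$ with Fisher information $j$ has entropy at least $\frac k2\log(2\pi ek/j)$. By Lemma \ref{noise}, the conditional densities of $\Pi\xi$ have mean Fisher information at most $32k$. So by Jensen's inequality the second term is at least $\frac k2\log(2\pi es^2/32)$. Thus
\[
I(X;Z)\ls\frac k2\log\Big(32\Big(1+\frac{\sigma^2}{ks^2}\Big)\Big),
\]
where the right side is read as $0$ for $k=0$. It is concave and nondecreasing in $(k,\sigma^2)$. Averaging over $y$ and using \eqref{lip-a} we get $I(X;Z|Y)\ls\iota$.

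Let $\tilde X$ be a conditionally independent copy of $X$ given $(Y,Z)$. Then $I(X;\tilde X|Y)\ls\iota$. Lemma \ref{resample}, applied conditionally, gives $\E N_p(\Pi_Y(X-\tilde X))\ls3s\psi$. By \eqref{lip-c} and the choice of $\delta$, the orthogonal component has mean norm at most $s\psi$. Also $\E|X-\tilde X|^2\ls12\kappa^2q$. Hence the convex function
\[
c(v)=\iota\Big(\frac{N_p(v)}{4s\psi}+\frac{|v|^2}{12\kappa^2q}\Big)
\]
satisfies $\E c(\tilde X-X)\ls2\iota$. Define
\[
\Theta_y(z)=-\log\int e^{-c(x-z)}\,d\mu_y(x).
\]
This function is convex by Pr\'ekopa's theorem. Jensen's inequality and the variational formula, tested on the law of $\tilde X$ given $(Y,X)$, give
\[
\E\Theta_Y(m(Y))\ls\E\Theta_Y(X)\ls\E c(\tilde X-X)+I(X;\tilde X|Y)\ls3\iota.
\]
Given $Y=y$, draw $Y'$ from the probability measure $\mu_y'$ proportional to $e^{-c(x-m(y))}\mu_y(dx)$. Then
\[
\E c(Y'-m(Y))+\E\int\log\frac{d\mu'_Y}{d\mu_Y}\,d\mu_Y'=\E\Theta_Y(m(Y))\ls3\iota.
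\]
The mixture of the measures $\mu_Y$ is $\mu$. By the joint convexity of relative entropy, the second term on the left is at least $H(Y')$. All three assertions follow.
\end{dwd}

\section{The entropy bound}

If the score of $\nu$ is small, a short displacement cannot reduce its entropy by much. This is a form of the HWI inequality of \cite{OV}, extended to convex costs in \cite{CGH}. We include a proof of the version we need.
\begin{lema}\label{hwi}
Let $Y$ have law $\nu\in\ccD$ with score $\theta=\theta_1+\theta_2$, where $h_p(\theta_1)\ls\lambda$ almost everywhere. For every $Y'$ with $H(Y')<\infty$,
\[
H(Y)-H(Y')\ls\lambda\,\E N_p(Y-Y')+\big(\E|\theta_2(Y)|^2\big)^{1/2}\big(\E|Y-Y'|^2\big)^{1/2}.
\]
\end{lema}
\begin{dwd}
Fix $a,\va>0$. Let $\tilde N$ be a mollification of $N_p$ with $N_p\ls\tilde N\ls N_p+\va$. The cost $c(v)=\lambda\tilde N(v)+a|v|^2/2$ is smooth and $a\,\Id\ls\nabla^2c\ls b\,\Id$ for some $b$. Take a $c$-optimal coupling of the laws of $Y$ and $Y'$.

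By Kantorovich duality \cite[Theorem 5.10]{Vil} there is a function $f(y)=\inf_x(c(y-x)-\tilde f(x))$ such that the infimum is finite and attained at $x$ for almost every pair $(y,x)$ of this coupling. The function $f-b|\cdot|^2/2$ is concave and finite almost everywhere, hence everywhere. By Alexandrov's theorem $f$ is twice differentiable almost everywhere. At such points the conditions for a minimum give
\[
x=y-w(y),\qquad w=(\nabla c)^{-1}(\nabla f),\qquad\nabla^2f\ls\nabla^2c(w).
\]
So the approximate differential $\nabla w=(\nabla^2c(w))^{-1}\nabla^2f$ has real eigenvalues not larger than $1$.

Let $\varrho,\varrho'$ be the Lebesgue densities of $Y,Y'$. The area formula gives, almost everywhere,
\[
\varrho(y)\ls\varrho'(y-w(y))\det(\Id-\nabla w(y))\ls\varrho'(y-w(y))\,e^{-\tr\nabla w(y)}.
\]
Together with the convexity of $V$ this implies
\[
H(Y')\gs H(Y)-\int\la\nabla V,w\ra\,d\nu+\int\tr\nabla w\,d\nu.
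\]
Let $w_k=(\nabla c)^{-1}(\nabla f_k)$, where $f_k$ are mollifications of $f$. The fields $w_k$ are locally uniformly bounded and converge to $w$ almost everywhere. Their divergences are at most $bd/a$ and converge to $\tr\nabla w$ almost everywhere. Integrate by parts against $\varrho$ times a cutoff function, use Fatou's lemma, and then remove the cutoff. This gives $\int\tr\nabla w\,d\nu\gs\int\la\nabla V-\theta,w\ra\,d\nu$. Consequently
\begin{align*}
H(Y)-H(Y')\ls\int\la\theta,w\ra\,d\nu&\ls\int c(w)\,d\nu+\frac{\E|\theta_2(Y)|^2}{2a}\\
&\ls\E c(Y-Y')+\frac{\E|\theta_2(Y)|^2}{2a},
\end{align*}
where the last step is optimality. Let $\va\to0$ and optimize over $a$.
\end{dwd}
The next result is the central one. Its proof uses the fact that an extremal measure for a logarithmic Sobolev inequality satisfies such an inequality itself, which also plays a role in \cite{OAI}. Here we apply this idea to the additive defect instead of the multiplicative constant.
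\begin{prop}\label{defect}
There is an absolute constant $A\gs1$ with the following property. Let $p>0$ and let $\nu\in\ccD$ have score $\theta_1+\theta_2$, where
\begin{align}\label{small}
h_p(\theta_1)\ls\frac p{A^2\kappa\psi}\quad\mbox{almost everywhere}.
\end{align}
Then $H(\nu)\ls p+A^2\kappa^2\int|\theta_2|^2d\nu$.
\end{prop}
\begin{dwd}
In this proof the constants hidden in $\lesssim$ do not depend on $A$, which will be chosen large. Let
\[
\Delta=\sup\Big(H(\nu)-A^2\kappa^2\int|\theta_2|^2d\nu\Big),
\]
where the supremum is over all $\nu\in\ccD$ and all decompositions of the score that satisfy \eqref{small}. By \eqref{lsi} we have $H(\nu)\ls\kappa^2\int(|\theta_1|^2+|\theta_2|^2)\,d\nu$, and the fields $\theta_1$ are uniformly bounded. Hence $\Delta<\infty$.

Suppose that $\Delta>p$. Choose $\nu,\theta_1,\theta_2$ for which the expression under the supremum exceeds $\max(p,\Delta-p)$, and put $q=H(\nu)>p$. By \eqref{bodies},
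\begin{align}\label{stable}
h_q(\theta_1)\ls\frac q{A^2\kappa\psi},\qquad\int|\theta_2|^2d\nu\ls\frac q{A^2\kappa^2}.
\end{align}
Apply Proposition \ref{lip} with $L=8$ and a sufficiently small $\delta\ls q/A$. Put $Z=u(Y)+A\kappa\xi$ and $I=I(Y;Z)$.

By Remark \ref{channel}, each $\nu_Z$ with the decomposition $\theta_1+(\theta_2+\zeta)$ competes in the definition of $\Delta$. Average over $Z$, using \eqref{chain} and $\E(\zeta|Y)=0$. We get
\[
H(\nu)+I-A^2\kappa^2\big(\E|\theta_2(Y)|^2+\E|\zeta|^2\big)\ls\Delta.
\]
By the choice of $\nu$, Remark \ref{channel} and \eqref{lip-b},
\[
I\ls p+A^2\kappa^2\E|\zeta|^2\ls q+512D.
\]
Now \eqref{short}, with $q$ in place of $p$, gives $\E N_q(u(Y))\lesssim A\kappa\psi(1+D/q)$. On the other hand, \eqref{stable} and \eqref{lip-a} give
\[
D\ls\delta+\frac q{A^2\kappa\psi}\,\E N_q(u(Y))+\frac{\sqrt3\,q}A\lesssim\frac{q+D}A.
\]
For large $A$ we conclude that $D\lesssim q/A$ and $\E N_q(u(Y))\lesssim A\kappa\psi$.

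By \eqref{lip-c} we may use Proposition \ref{flat} with $r=Kq/A$, $s=\kappa$ and $q$ in place of $p$. Here $\iota\lesssim qA^{-1}\log A$, so $\iota\ls q/6$ for large $A$. Since $Y-Y'=u(Y)+(m(Y)-Y')$, we obtain
\[
H(Y')\ls q/2,\qquad\E N_q(Y-Y')\lesssim A\kappa\psi,\qquad\E|Y-Y'|^2\lesssim\kappa^2q.
\]
Lemma \ref{hwi} and \eqref{stable} now give
\[
q/2\ls H(Y)-H(Y')\lesssim q/A.
\]
This is a contradiction if $A$ is a large enough absolute constant. Therefore $\Delta\ls p$.
\end{dwd}

\section{The iteration scheme}

From now on $A$ is fixed. Herbst's argument applied to Proposition \ref{defect} would lose a factor $\log p$, because $B_q$ may be as wide as $B_p$ in some directions for all $1\ls q\ls p$. We avoid the loss by adding up information instead of lengths.
\begin{lema}\label{step}
There is an absolute constant $t_0\in(0,1)$ with the following property. Let $p>0$, $0<t\ls t_0$ and $H(Y_0)\ls tp$. Then $Y_0$ can be coupled with vectors $Y'$ and $W$ so that
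\[
H(Y')\ls\frac{tp}2,\qquad\E N_p(Y_0-Y'-W)\lesssim\kappa\psi\,t^{1/8},\qquad I(W;(Y_0,Y'))\lesssim t^{3/8}p.
\]
\end{lema}
\begin{dwd}
Set
\[
q=tp,\qquad p'=t^{7/8}p,\qquad\lambda=\frac{p'}{A^2\kappa\psi},\qquad L=t^{-1/4},\qquad s=\kappa t^{1/8}.
\]
{\bf Step 1.} We first replace $Y_0$ by a vector with bounded score. Maximize $\E g(Y_0)-\log\E e^{g(X)}$ over the functions $g$ that vanish at $0$ and are $\lambda$-Lipschitz with respect to $N_p$. A maximizer $g$ exists by the Arzel\`a--Ascoli theorem and dominated convergence. Let $Y$ have law $\nu$ proportional to $e^g\mu$.

For every $\lambda$-Lipschitz $f$, the first order condition and the variational formula give
\[
\E f(Y_0)-\E f(Y)\ls\E g(Y_0)-\E g(Y)\ls H(Y_0)-H(Y).
\]
In particular $H(Y)\ls q$. By the Kantorovich--Rubinstein theorem we can couple the two vectors so that
\[
\E N_p(Y_0-Y)\ls q/\lambda\lesssim\kappa\psi\,t^{1/8}.
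\]
The score $\theta=\nabla g$ satisfies $h_{p'}(\theta)\ls h_p(\theta)\ls\lambda$.
\smallskip

\noindent{\bf Step 2.} For small $t_0$ we have $L\gs8$. Apply Proposition \ref{lip} to $\nu$ with a sufficiently small $\delta\ls p'$. Put $Z=u(Y)+s\xi$ and $I=I(Y;Z)$. Proposition \ref{defect}, at level $p'$, applies to $\nu_Z$ with $\theta_1=\theta$ and $\theta_2=\zeta$. By \eqref{chain}, Remark \ref{channel} and \eqref{lip-b},
\[
I\ls p'+A^2\kappa^2\E|\zeta|^2\lesssim t^{7/8}p+t^{-1/2}D<\infty.
\]
By \eqref{short},
\[
D\ls\delta+\lambda\,\E N_p(u(Y))\lesssim t^{7/8}(p+I).
\]
For small $t_0$ these two inequalities give $I\lesssim t^{3/8}p$ and $D\lesssim t^{7/8}p$. The vector $W$ from \eqref{short} then satisfies $\E N_p(u(Y)-W)\lesssim\kappa\psi\,t^{1/8}$.
\smallskip

\noindent{\bf Step 3.} By \eqref{lip-c} we have $\E\,\rank\Pi_Y\lesssim t^{9/8}p=t^{1/8}q$. Apply Proposition \ref{flat} with $r=Kt^{1/8}q$. Then $\iota\lesssim qt^{1/8}\log(1/t)$, so $\iota\ls q/6$ for small $t_0$. We get $Y'$ with $H(Y')\ls q/2$ and $\E N_p(Y'-m(Y))\ls12\kappa\psi\,t^{1/8}$.

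Take $Y_0$, $Y'$ and $W$ conditionally independent given $Y$. Then $I(W;(Y_0,Y'))\ls I$. It remains to write
\[
Y_0-Y'-W=(Y_0-Y)+(u(Y)-W)+(m(Y)-Y').
\]
\end{dwd}
We can now prove Proposition \ref{w1}. Since $N_p\ls t_0^{-1}N_{p/t_0}$ by \eqref{bodies}, it is enough to treat the case $H(\nu)\ls t_0p$.

Let $Y_0$ have law $\nu$, and apply Lemma \ref{step} successively with $t_j=2^{-j}t_0$. Gluing the couplings gives a Markov chain $Y_0,Y_1,\ldots,Y_k$ with $H(Y_j)\ls t_jp$. By \eqref{t2}, for large $k$ we can extend the chain by a vector $X$ with law $\mu$ such that $\E N_p(Y_k-X)\ls1$.

Given the chain, draw the vectors $W_0,\ldots,W_{k-1}$ of Lemma \ref{step} independently, each $W_j$ from its conditional law given $(Y_j,Y_{j+1})$. Put $W=\sum_{j<k}W_j$. Mutual information is subadditive for conditionally independent observations, so
\[
I(W;(Y_0,X))\ls\sum_{j<k}I(W_j;(Y_j,Y_{j+1}))\lesssim p\sum_{j\gs0}t_j^{3/8}\lesssim p.
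\]
Moreover,
\[
\E N_p(Y_0-X-W)\ls1+\sum_{j<k}\E N_p(Y_j-Y_{j+1}-W_j)\lesssim\kappa\psi.
\]
Lemma \ref{lowinfo} with $U=Y_0-X$ yields $\E N_p(Y_0-X)\lesssim\kappa\psi$. This proves Proposition \ref{w1}, and with it Theorem \ref{transfer}, Theorem \ref{main} and Corollary \ref{cor}.

\end{document}
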